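\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[margin=1.1in]{geometry}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent\ignorespaces}
\newtheorem{thm}{}[section]

\title{Excluding a fat tree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen, Scott and Seymour proved a coarse version of the path-width theorem: if a graph, finite or infinite, does not contain a given finite tree $H$ as a $c$-fat minor, then it is quasi-isometric to a graph whose line-width is bounded in terms of $H$ alone. We give a short, self-contained proof. It is an induction on the height of a binary tree, supported by one pigeonhole lemma.
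\end{abstract}

\section{Introduction}

All graphs here are simple, and they need not be finite. We write $\dist_G$, or just $\dist$, for distance in a graph $G$, between vertices or sets of vertices; it is infinite when there is no connecting path. For $X\subseteq V(G)$, let $N^r[X]$ be the set of vertices at distance at most $r$ from $X$. We call $X$ {\em connected} if it is nonempty and induces a connected subgraph.

Let $c\ge 0$ be an integer. A {\em $c$-fat model} of a graph $H$ in $G$ assigns a connected set $\eta(x)\subseteq V(G)$ to each $x\in V(H)\cup E(H)$, so that:
\begin{itemize}
\item these sets are pairwise disjoint;
\item if a vertex $x$ is an end of an edge $y$, then some edge of $G$ joins $\eta(x)$ and $\eta(y)$; and
\item $\dist(\eta(x),\eta(y))>c$ for all other pairs of distinct $x,y$.
\end{itemize}
When such a model exists, $H$ is a {\em $c$-fat minor} of $G$. A map $\phi:V(G)\to V(G')$ is an {\em $(L,C)$-quasi-isometry} if every vertex of $G'$ is within distance $C$ of its image, and for all $u,v\in V(G)$, each of $\dist_G(u,v)$ and $\dist_{G'}(\phi(u),\phi(v))$ is at most $L$ times the other plus $C$ (whenever the other is finite).

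A {\em line-decomposition} of $G$ is a family $(W_t:t\in\Lambda)$ of subsets of $V(G)$, its {\em bags}, indexed by a linearly ordered set $\Lambda$, such that each edge has both ends in some bag, and $\{t:x\in W_t\}$ is a nonempty interval for each vertex $x$. The {\em line-width} of $G$ is the least $k$ such that some line-decomposition has all bags of size at most $k+1$. On finite graphs this is path-width, for which Robertson and Seymour~\cite{RS} proved:

\begin{thm}\label{classical}
The finite graphs that exclude a fixed finite tree as a minor have bounded path-width. Finite trees themselves have unbounded path-width.
\end{thm}

This has several short proofs; see \cite{BRST,CDF,Diestel}. Georgakopoulos and Papasoglu~\cite{GP} asked how much of the theory of graph minors survives when minors are replaced by fat minors and graphs are considered up to quasi-isometry. Their general conjecture is false~\cite{DHIM}, and so is the coarse form of the grid theorem~\cite{AD}. But Nguyen, Scott and Seymour~\cite{NSS3} showed that \ref{classical} does survive:

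\begin{thm}\label{main}
Let $H$ be a finite tree. There is an integer $k$ with the following property: for each $c\ge 0$ there are $L,C$ such that every graph with no $c$-fat $H$ minor has an $(L,C)$-quasi-isometry to a graph of line-width at most $k$.

In the other direction, let $k\ge 0$. There is a finite tree $H$ with the following property: for all $L,C$ there exists $c$ such that a graph with a $c$-fat $H$ minor has no $(L,C)$-quasi-isometry to a graph of line-width at most $k$.
\end{thm}

The proof in \cite{NSS3}, the only earlier one that we know, is long. It maintains several Voronoi partitions of the whole graph, and passes back and forth between three kinds of structure (``societies'', ``realms'' and ``governments''). Our purpose is to give a short proof, in which we just grow one connected set.

As in \cite{NSS3}, a set has {\em quasi-size} at most $(k,r)$ if it is included in $N^r[Y]$ for some $Y\subseteq V(G)$ with $|Y|\le k$. Let $B_\ell$ be the complete rooted binary tree of height $\ell$; thus $B_0$ has one vertex. The substance of \ref{main} is the following.

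\begin{thm}\label{bags}
For each $\ell\ge 0$ there are integers $k,\rho$ such that for all $c\ge 1$, every graph with no $c$-fat $B_\ell$ minor has a line-decomposition whose bags all have quasi-size at most $(k,\rho c)$.
\end{thm}

So we also recover the linear dependence of the radius on $c$ that was obtained in \cite{NSS3}. Our $k$ and $\rho$ are $2^{O(\ell^2\log \ell)}$, somewhat larger than the $2^{O(\ell^2)}$ that the proof there gives.

We prove \ref{bags} in sections 2--4, and deduce \ref{main} in section 5. The only result we quote is the easy second sentence of \ref{classical}, which is needed for the second half of \ref{main}.

Some of the ideas have earlier sources. Controlling the quasi-size of the boundary of a set together with its width comes from \cite{NSS3}. Exploring a graph behind a small boundary until a binary tree turns up is the strategy of Cattell, Dinneen and Fellows~\cite{CDF}. The lemma of section 3 is a coarse relative of a familiar step in proofs of the grid theorem, as in~\cite{DJGT}.

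\section{Sweeps}

In sections 2--4, $c\ge 1$ is an integer, and two sets are {\em far} from each other if their distance is more than $c$. The {\em boundary} $\bd(X)$ of $X\subseteq V(G)$ consists of the vertices of $X$ with a neighbour outside $X$. Distances and boundaries are always taken in $G$.

For the induction we need an obstacle $O\subseteq V(G)$, which must be avoided but whose surroundings cost nothing. A set has quasi-size at most $(k,r)$ {\em modulo $O$} if it is included in $N^r[O\cup Y]$ for some $Y$ with $|Y|\le k$. A {\em $(k,r)$-sweep of $X$ modulo $O$} is a linear order of $X$ such that the boundary of each initial segment, including $X$ itself, has quasi-size at most $(k,r)$ modulo $O$. (This is a coarse form of vertex separation~\cite{Kinnersley}.)

In a model of $B_\ell$, the {\em root set} is the set assigned to the root, and the {\em crown} is the union of all the other sets. An {\em $(\ell,v,O)$-tree} is a $c$-fat model of $B_\ell$ whose root set contains $v$ and whose crown is far from $O$. A set {\em includes} a model if it includes the root set and the crown. We will prove:

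\begin{thm}\label{sweep}
For each $\ell\ge 0$ there are integers $k,\rho$ with the following property. Let $c\ge 1$, let $G$ be a graph, let $O\subseteq V(G)$, and let $v\in V(G)\setminus O$. Then there is a connected set $X$ with $v\in X\subseteq V(G)\setminus O$, such that:
\begin{itemize}
\item $X$ has a $(k,\rho c)$-sweep modulo $O$; and
\item either $X$ is the vertex set of a component of $G\setminus O$, or $X$ includes an $(\ell,v,O)$-tree.
\end{itemize}
\end{thm}

\noindent{\bf Proof of \ref{bags}, assuming \ref{sweep}.}\ \
If $G$ has no $c$-fat $B_\ell$ minor, then \ref{sweep} with $O=\emptyset$ provides a $(k,\rho c)$-sweep of each component. Placing these one after another gives a $(k,\rho c)$-sweep $<$ of $V(G)$ modulo $\emptyset$. For $t\in V(G)$ let $W_t=\{t\}\cup\bd(\{x:x<t\})$, a set of quasi-size at most $(k+1,\rho c)$. Then $x\in W_t$ if and only if either $t=x$, or $x<t\le y$ for some neighbour $y$ of $x$. These $t$ form an interval, and every edge $xy$ with $x<y$ has both ends in $W_y$. So $(W_t:t\in V(G))$ is a line-decomposition. This proves \ref{bags}.~\bbox

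Here is the idea of the proof of \ref{sweep}. We grow a connected set $A$ from $v$, in rounds. In each round we add $A$ to the obstacle and apply the inductive hypothesis at the vertices just outside it. This returns some whole components, which we absorb, and some sets that include a fat $B_{\ell-1}$, of which we absorb one. We also thicken $A$ by a fixed amount. The difficulty is that old parts of the boundary move outwards in every round, so the balls that cover them seem to grow without limit.

Suppose that the tree of some round can be started a long way from the tree of the previous round. Then the two hang from $A$ on separate stems, and we have a fat $B_\ell$. If this never happens, then every part of the boundary that keeps moving away from the obstacle must pass close to the tree of each round. Now $\ell+1$ such parts, a long way apart, would trace out $\ell+1$ paths, all crossed in the same order by many connected sets; and we show next that such a mesh also contains a fat $B_\ell$. So until a fat $B_\ell$ appears, the old part of the boundary can be covered afresh by $\ell$ balls of a fixed radius.

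\section{The mesh lemma}

\begin{thm}\label{mesh}
Let $\ell\ge 1$ and $M=2^{\ell+1}(\ell+1)!$. Let $Z\subseteq V(G)$ and $h:Z\to\mathbb Z$, and suppose that:
\begin{itemize}
\item $|h(x)-h(y)|\le 1$ for all $x,y\in Z$ with $\dist(x,y)\le c$;
\item $\mathcal Q$ is a set of $\ell+1$ paths of $G[Z]$, pairwise at distance more than $2c$, and $h$ is monotone along each of them;
\item for $1\le i\le M$, $R_i$ is a connected set that meets every member of $\mathcal Q$, and every $x\in N^c[R_i]$ belongs to $Z$ and satisfies $|h(x)-8i|\le 3$.
\end{itemize}
Then there is a $c$-fat model of $B_\ell$ whose root set is the vertex set of a member of $\mathcal Q$, and whose crown is included in $\{x\in Z:h(x)\ge 5\}$.
\end{thm}

\Proof
For $1\le i\le j\le M$, let $Z_{i,j}=\{x\in Z: 8i-3\le h(x)\le 8j+3\}$. By the first hypothesis, $Z_{i,j}$ is far from $Z_{i',j'}$ whenever the intervals $[i,j]$ and $[i',j']$ are disjoint.

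\claim{1}{For each $i$, the members of $\mathcal Q$ can be numbered $Q_0,\ldots,Q_\ell$ so that for $0\le a<\ell$, some path of $G[Z_{i,i}]$ between $Q_a$ and $Q_{a+1}$ is far from $Q_b$ for all $b\ge a+2$.}
Choose a finite sequence $y_1,y_2,\ldots$ of vertices of $R_i$ that meets every member of $\mathcal Q$, such that $\{y_1,\ldots,y_j\}$ is connected for each $j$. No vertex is within distance $c$ of two members of $\mathcal Q$, so we can number them in the order in which the sequence first comes within distance $c$ of them. Let $y_j$ be the first term within distance $c$ of $Q_{a+1}$. Add to $\{y_1,\ldots,y_j\}$ two paths of length at most $c$, joining it to $Q_a$ and to $Q_{a+1}$. The result is a connected subset of $N^c[R_i]\subseteq Z_{i,i}$, and it is far from $Q_b$ for all $b\ge a+2$. This proves (1).

\medskip

Some one numbering $Q_0,\ldots,Q_\ell$ satisfies (1) for at least $2^{\ell+1}$ values of $i$. List the non-root vertices $t$ of $B_\ell$ in depth-first order, and give them strictly increasing labels $i(t)$ from among these values. Let $j(t)$ be the largest label of $t$ or a descendant of $t$. Thus the labels in $[i(t),j(t)]$ are precisely those of $t$ and its descendants.

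Let $\eta$ assign $V(Q_\ell)$ to the root. Now let $t$ be a non-root vertex, of height $a$ say (leaves have height zero), and let $e_t$ be the edge from $t$ to its parent. Take a minimal path $P_t$ between $Q_a$ and $Q_{a+1}$ as in (1), with $i=i(t)$. Let $\eta(e_t)$ be the interior of $P_t$, and let
$$\eta(t)=V(Q_a)\cap Z_{i(t),j(t)}.$$
(See Figure \ref{fig:mesh}.) The set $\eta(e_t)$ is nonempty and disjoint from $Q_a\cup Q_{a+1}$. The set $\eta(t)$ is connected since $h$ is monotone along $Q_a$. One end of $P_t$ is in $\eta(t)$, and the other is in the set assigned to the parent of $t$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.4,yscale=0.9]
\foreach \x in {1,...,6} {\fill[gray!20] (\x-0.3,-0.4) rectangle (\x+0.3,2.4);}
\foreach \y in {0,1,2} {\draw[dotted,thick] (0.3,\y) -- (6.7,\y); \node[left] at (0.3,\y) {$Q_{\y}$};}
\draw[line width=2.5pt] (0.3,2) -- (6.7,2);
\draw[line width=2.5pt] (0.7,1) -- (3.3,1);
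\draw[line width=2.5pt] (3.7,1) -- (6.3,1);
\foreach \x in {1,4} {\draw (\x,2) -- (\x,1);}
\foreach \x in {2,3,5,6} {\draw (\x,1) -- (\x,0); \draw[line width=2.5pt] (\x-0.3,0) -- (\x+0.3,0);}
\end{tikzpicture}
\caption{The model of $B_2$. Each edge has its own band $Z_{i,i}$ (shaded).}\label{fig:mesh}
\end{figure}

It remains to check distances. The sets of two edges are far apart, because they have different labels. The sets of two vertices of different heights lie in different members of $\mathcal Q$, and two vertices of the same height have disjoint intervals $[i(t),j(t)]$; so these too are far apart. Finally, let $t$ be a vertex of height $a$, and let $e_s$ be an edge not incident with $t$. If $s$ is a descendant of $t$, then $s$ has height at most $a-2$, and so $P_s$ is far from $Q_a$. If not, then $t$ is not the root and $i(s)\notin[i(t),j(t)]$, and so $P_s$ is far from $Z_{i(t),j(t)}$. This proves \ref{mesh}.~\bbox

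\section{Growing in rounds}

\noindent{\bf Proof of \ref{sweep}.}\ \
We use induction on $\ell$. When $\ell=0$ we take $X=\{v\}$, $k=1$ and $\rho=3$. Let $\ell\ge 1$, and suppose that $k$ and $\rho\ge 3$ work for $\ell-1$. Let $M$ be as in \ref{mesh}, and $m=8M+3$. We will show that
$$k'=(m+1)k+\ell,\qquad \rho'=(3m+4)(\rho+1)$$
work for $\ell$. Let $c,G,O,v$ be given, and define
$$r=\rho c,\qquad d=r+c\ge 4c,\qquad O^+=N^{3d}[O].$$

We construct connected sets $\{v\}=A_0\subseteq A_1\subseteq\cdots$, all disjoint from $O$. Given $A_n$, let $A_n'$ be the set of vertices joined to $A_n$ by a path of $G\setminus O$ of length at most $d$. Note that:
\begin{itemize}
\item[$(*)$] if $x\notin O^+$ and $\dist(x,A_n)\le d$, then every shortest path from $x$ to $A_n$ lies in $A_n'$.
\end{itemize}
Define
$$O_n=O^+\cup N^c[A_n],\qquad U_n=N^{c+1}[A_n]\setminus O_n.$$
For each $u\in U_n$, apply the inductive hypothesis to $O_n$ and $u$. This gives a connected set $X_n(u)$ that contains $u$, is disjoint from $O_n$, and has a $(k,r)$-sweep modulo $O_n$. If $X_n(u)$ is the vertex set of a component of $G\setminus O_n$, we call $u$ and $X_n(u)$ {\em dead}. Otherwise $u$ is {\em live}, and $X_n(u)$ includes an $(\ell-1,u,O_n)$-tree.

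If no vertex of $U_n$ is live, let $T_n=\emptyset$. Otherwise we choose a live $u_n\in U_n$ and let $T_n=X_n(u_n)$. The choice is arbitrary, with one exception. Say that $n$ is a {\em fork} if $n\ge 1$, $T_{n-1}\ne\emptyset$, and some live $u\in U_n$ satisfies $\dist(u,T_{n-1}\cup O^+)>2d$; in that case we choose $u_n$ to be such a vertex.

Let $A_{n+1}$ be the union of $A_n'$, all the dead sets $X_n(u)$, and $T_n$. It is connected, since $U_n\subseteq A_n'$ by $(*)$. This completes the construction. The union $A_\infty$ of the sets $A_n$ is the vertex set of the component of $G\setminus O$ containing $v$.

We order $A_\infty$ as follows, beginning with $v$. Having ordered $A_n$, append the vertices of $A_n'\setminus A_n$ in any order. Then run through the dead sets $X_n(u)$, in some well-order, and lastly $T_n$; for each of these sets, append those of its vertices not yet listed, in the order of its sweep.

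\claim{1}{If $I$ is an initial segment with $A_n\subseteq I\subseteq A_{n+1}$, then there is a set $Y$ with $|Y|\le k$ such that $\bd(I)\subseteq N^d[O^+\cup\bd(A_n)\cup Y]$.}
The set $I$ is the union of a subset of $A_n'$, some dead sets, and an initial segment $J$ (possibly empty) of the sweep of one set $X_n(u)$. The boundary of each dead set is included in $N^1[O_n]$, and $\bd(J)\subseteq N^r[O_n\cup Y]$ for some $Y$ with $|Y|\le k$. Hence
$$\bd(I)\subseteq A_n'\cup N^r[O_n\cup Y]\subseteq N^d[O^+\cup A_n\cup Y].$$
Since $A_n\subseteq I$, for each $x\in\bd(I)$ the vertices of $A_n$ nearest to $x$ belong to $\bd(A_n)$. This proves (1).

\medskip

Let $Y_n$ be the set $Y$ given by (1) when $I=A_{n+1}$.

\claim{2}{If $n$ is a fork, then $A_{n+1}$ includes an $(\ell,v,O)$-tree.}
Let $P$ be a shortest path from $u_{n-1}$ to $A_{n-1}$. It has length $c+1$, and lies in $A_n$ by $(*)$. Next, take a shortest path from $u_n$ to $A_n$; this has length $c+1$ and lies in $A_{n+1}$. Let its last two vertices be $z\notin A_n$ and $y\in A_n$. By the choice of $u_n$, we have $y\notin T_{n-1}$ and $z\notin O^+$. Since $O_{n-1}\subseteq O^+\cup A_n$ by $(*)$, it follows that $z\notin O_{n-1}$. So $y$ lies in no dead set $X_{n-1}(u)$, for such a set would also contain $z$. Hence $y\in A_{n-1}'$, and we can continue the path within $A_{n-1}'$ until it first meets $A_{n-1}$, obtaining a path $P'$ from $u_n$ to $A_{n-1}$ of length at most $c+1+d$.

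Let $E,E'$ be the interiors of $P,P'$; they are nonempty and disjoint from $A_{n-1}$. Let $\eta$ be an $(\ell-1,u_{n-1},O_{n-1})$-tree in $T_{n-1}$, and let $\eta'$ be an $(\ell-1,u_n,O_n)$-tree in $T_n$. Assign $A_{n-1}$ to the root of $B_\ell$, assign $E,E'$ to the two edges at the root, and use $\eta,\eta'$ for the corresponding subtrees. This is a $c$-fat model, because:
\begin{itemize}
\item $A_{n-1}$ is far from $T_{n-1}\cup T_n$, since both these sets are disjoint from $O_{n-1}$.
\item $E\subseteq O_{n-1}$, so $E$ is disjoint from $T_{n-1}$ and far from the crown of $\eta$. Likewise $E'\subseteq O_n$, so $E'$ is disjoint from $T_n$ and far from the crown of $\eta'$.
\item $E\cup T_{n-1}$ is far from $T_n$, since it is a subset of $A_n$.
\item $E\cup T_{n-1}$ is far from $E'$. Indeed, the first set is within distance $c$ of $T_{n-1}$, and the second is within distance $c+d$ of $u_n$, so their distance is more than $2d-c-(c+d)\ge c$.
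\end{itemize}
The crown of this model is within distance $c+d$ of $T_{n-1}\cup T_n$, which is disjoint from $O^+$; so the crown is far from $O$. This proves (2).

\claim{3}{If $A_n$ includes no $(\ell,v,O)$-tree, then $\bd(A_n)$ has quasi-size at most $(mk+\ell,3md)$ modulo~$O^+$.}
If $n\le m$ this follows from (1), which gives $\bd(A_n)\subseteq N^{nd}[O^+\cup\{v\}\cup Y_0\cup\cdots\cup Y_{n-1}]$. So let $p=n-m>0$, and suppose that the conclusion is false. Then we can choose greedily a set $S$ of $\ell+1$ vertices of $\bd(A_n)$, at distance more than $3md$ from each other and from $O^+\cup Y_p\cup\cdots\cup Y_{n-1}$.

Fix $s\in S$. We trace $s$ back through the last $m$ rounds. Put $x_n=s$. Let $p\le j<n$, and suppose we have defined $x_{j+1}\in\bd(A_{j+1})$, with $\dist(s,x_{j+1})\le (n-j-1)d$. This vertex is not within distance $d$ of $O^+\cup Y_j$, so $\dist(x_{j+1},A_j)\le d$ by (1). Let $P_j$ be a shortest path from $x_{j+1}$ to $A_j$, and let $x_j$ be its end in $A_j$. Let $z\notin A_{j+1}$ be a neighbour of $x_{j+1}$. Both $z$ and the vertices of $P_j$ are within distance $md$ of $s$, and so at distance more than $2d$ from $O^+$. By $(*)$, $\dist(z,A_j)>d$. Consequently $P_j$ has length exactly $d$, and $x_j\in\bd(A_j)$, so the definition can continue. Also by $(*)$, $V(P_j)\setminus\{x_j\}\subseteq A_{j+1}\setminus A_j$.

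Let $w_j$ be the vertex of $P_j$ at distance $c+1$ from $A_j$. Then $w_j\in U_j$, and following $P_j$ from $w_j$ to $x_{j+1}$ and then stepping to $z$ gives a path of $G\setminus O_j$. Since $z\notin A_{j+1}$, it follows that $w_j$ is live. In particular $T_j\ne\emptyset$ for $p\le j<n$. But no $j<n$ is a fork, by (2), and therefore $\dist(w_j,T_{j-1})\le 2d$ for $p<j<n$. Thus $Q_s=P_p\cup\cdots\cup P_{n-1}$ is a path from $A_p$ to $s$ that meets $N^{2d}[T_j]$ for $p\le j\le n-2$.

Now we apply \ref{mesh}. For $x\in A_\infty$ let $h(x)=\min\{j:x\in A_j\}-p$. The values of $h$ at the two ends of a path of $G[A_\infty]$ of length at most $d$ differ by at most one. Let
$$Z=A_n\setminus N^c[O],\qquad \mathcal Q=\{Q_s:s\in S\},\qquad R_i=N^{2d}[T_{p+8i-1}]\quad(1\le i\le M).$$
The first hypothesis of \ref{mesh} holds because a path of length at most $c$ with an end in $Z$ avoids $O$. The paths $Q_s$ lie in $Z$, they are pairwise at distance more than $md>2c$, and $h$ is monotone along each of them. Each $R_i$ is connected and meets every $Q_s$. The set $T_{p+8i-1}$ is at distance more than $3d$ from $O$, and $h$ equals $8i$ on it. So each $x\in N^c[R_i]$ is far from $O$, belongs to $A_\infty$, and satisfies $|h(x)-8i|\le 3$; and $x\in A_n$ since $8i+3\le m$.

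Hence there is a $c$-fat model of $B_\ell$ with root set $V(Q_s)$ for some $s\in S$, and with crown in $\{x\in Z:h(x)\ge 5\}$. The crown is far from $O$. It is also far from $A_p$, since $h(x)\le 1$ for each $x\in Z$ within distance $c$ of $A_p$. Adding $A_p$ to the root set now gives an $(\ell,v,O)$-tree in $A_n$, a contradiction. This proves (3).

\medskip

If some $A_n$ includes an $(\ell,v,O)$-tree, let $X$ be the first such set, and otherwise let $X=A_\infty$. Then $X$ satisfies the second bullet of \ref{sweep}. Let $I$ be a nonempty initial segment of $X$. If $I=A_\infty$, then $\bd(I)\subseteq N^1[O]$. Otherwise $A_j\subseteq I\subseteq A_{j+1}$ for some $j$ such that $A_j$ includes no $(\ell,v,O)$-tree. By (1) and (3), $\bd(I)$ then has quasi-size at most $(k',(3m+1)d)$ modulo $O^+$, and so at most $(k',(3m+4)d)$ modulo $O$. Since $(3m+4)d=\rho'c$, our order is a $(k',\rho'c)$-sweep of $X$ modulo $O$. This proves \ref{sweep}.~\bbox

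\section{Quasi-isometry}

To pass from \ref{bags} to \ref{main} we need the next result. It is known, with better bounds on the line-width, from work of Hickingbotham~\cite{Hick} and of Nguyen, Scott and Seymour (see \cite{NSS1} and \cite[1.5]{NSS3}). Any bound will do for us, and there is a quick proof by the standard device of peeling off a maximal family of disjoint bags (see, for instance,~\cite{DJKW}).

\begin{thm}\label{qi}
If $G$ has a line-decomposition whose bags all have quasi-size at most $(k,r)$, then $G$ has a $(6r+1,6r)$-quasi-isometry to a graph of line-width at most $2k(k+1)$.
\end{thm}

\Proof
Let the decomposition be $(W_t:t\in\Lambda)$, and let $I_x=\{t:x\in W_t\}$ for $x\in V(G)$.

\claim{1}{Let $S\subseteq V(G)$, where each $W_t\cap S$ has quasi-size at most $(j,r)$. Then $S$ can be partitioned into sets $P$ of quasi-size at most $(1,3r)$, each assigned an interval $J_P\supseteq\bigcup_{x\in P}I_x$ of $\Lambda$, so that each $t\in\Lambda$ belongs to $J_P$ for at most $2j(j+1)$ parts $P$.}
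We use induction on $j$; if $j=0$ then $S=\emptyset$. By Zorn's lemma, choose $D\subseteq\Lambda$ maximal such that the sets $W_s\cap S$ $(s\in D)$ are nonempty and pairwise disjoint. Thus $|I_x\cap D|\le 1$ for each $x\in S$. For $s\in D$, let $S_s$ be the set of all $x\in S$ such that $\dist(x,y)\le 2r$ and $I_x\cap I_y\ne\emptyset$ for some $y\in W_s\cap S$. Let $J_s$ be the union of all intervals that contain $s$ and at most one other member of $D$. With $x,y$ as above, $I_x\cup I_y$ is such an interval, so $I_x\subseteq J_s$. Each $t$ belongs to $J_s$ for at most two $s\le t$ and at most two $s\ge t$.

Each $S_s$ has quasi-size at most $(j,3r)$. So we can partition $\bigcup_{s\in D}S_s$ into parts of quasi-size at most $(1,3r)$, using for each $s$ at most $j$ parts, which are subsets of $S_s$ and are assigned $J_s$. Each $t$ belongs to the intervals of at most $4j$ of these parts.

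Let $S'=S\setminus\bigcup_{s\in D}S_s$. If $W_t\cap S\ne\emptyset$, then by the maximality of $D$ it contains a vertex $y\in W_s\cap S$ for some $s\in D$. Among $j$ balls of radius $r$ covering $W_t\cap S$, take one that contains $y$; its intersection with $W_t\cap S$ is included in $S_s$. So each $W_t\cap S'$ has quasi-size at most $(j-1,r)$, and we apply the inductive hypothesis to $S'$. Since $4j+2(j-1)j=2j(j+1)$, this proves (1).

\medskip

Apply (1) with $S=V(G)$ and $j=k$. Let $G'$ be the graph whose vertices are the parts, two being adjacent if an edge of $G$ joins them. The sets $\{P:t\in J_P\}$ $(t\in\Lambda)$ form a line-decomposition of $G'$ with bags of size at most $2k(k+1)$. The map $\phi$ taking each vertex to its part is surjective and does not increase distances. Any two vertices in the same part are at distance at most $6r$, so $\dist_G(x,y)\le(6r+1)\dist_{G'}(\phi(x),\phi(y))+6r$ for all $x,y$. This proves \ref{qi}.~\bbox

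\noindent{\bf Proof of \ref{main}.}\ \
For the first half, we may assume that $c\ge 1$, since a $1$-fat model is $0$-fat. Choose $\ell$ such that $H$ is a minor of $B_\ell$. A $c$-fat model of $B_\ell$ yields one of $H$: merge the sets of the vertices and edges within each subtree that is contracted to a vertex of $H$, and discard the sets that are not needed. So the first half follows from \ref{bags} and \ref{qi}, and the bound on line-width depends only on $\ell$.

For the second half, use \ref{classical} to choose a finite tree $H$ of path-width more than $k$. Given $L,C$, choose $c\ge 2L(L+C)+C$. Suppose that $\eta$ is a $c$-fat model of $H$ in $G$, and $\phi$ is an $(L,C)$-quasi-isometry from $G$ to $G'$. For $x\in V(H)\cup E(H)$, let $\eta'(x)$ be the set of vertices of $G'$ within distance $L+C$ of $\phi(\eta(x))$. Adjacent vertices of $G$ have images at distance at most $L+C$. So each $\eta'(x)$ is connected, and $\eta'(x)$ meets $\eta'(y)$ when $x$ is an end of the edge $y$. For all other distinct $x,y$ the two sets are disjoint, by the choice of $c$. For each edge $e=uw$ of $H$, take a minimal path in $\eta'(e)$ between $\eta'(u)$ and $\eta'(w)$. These paths and the sets $\eta'(u)$ $(u\in V(H))$ show that $H$ is a minor of $G'$. Taking minors does not increase line-width, and so $G'$ has line-width more than $k$. This proves \ref{main}.~\bbox

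\end{document}
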